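\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,fullpage,hyperref}
\def\C{\mathbb C}\def\Q{\mathbb Q}\def\proj{\mathbb P}
\def\cM{\mathcal M}\def\cC{\mathcal C}\def\cO{\mathcal O}
\def\cZ{\mathcal Z}\def\cU{\mathcal U}\def\cX{\mathcal X}
\def\Mbar{\overline{\mathcal M}}
\DeclareMathOperator{\CH}{CH}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ker}{Ker}\DeclareMathOperator{\res}{res}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Powers of divisors on families of curves and the Griffiths--Pirola cycle in higher genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Verni proved that the difference of the two trigonal pencils on a very general curve of genus $4$ has nonzero square modulo rational equivalence. We show that, for every $g\ge 3$, the curves of genus $g$ carrying a non-torsion divisor of square zero depend on exactly $2g$ moduli. For $2\le k<g$, we show that the locus in $\cM_{g,2}$ where the $k$-th power of $p-q$ vanishes has dimension exactly $2g+k-2$. We also prove that the analogue of the Griffiths--Pirola cycle in any even genus $g\ge4$ has nonzero $(g-2)$-th power.
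\end{abstract}

\maketitle

\section{Introduction}

Since Mumford's work \cite{Mum}, the main way to prove that a $0$-cycle in the Albanese kernel is nonzero has been to let it move. Voisin \cite{Voi94} allowed the ambient variety to move as well, by extending Griffiths' infinitesimal invariant of normal functions \cite{Gri} to such cycles. Green and Griffiths \cite{GG} used these invariants to detect a tautological $0$-cycle on the square of the generic curve of genus at least $4$. Yin \cite{Yin} reproved their theorem by degeneration, and tautological $0$-cycles on higher powers of the curve are studied in \cite{nfold}.

\subsection{The cycles $D_\gamma^k$}
We work over $\C$, and Chow groups have rational coefficients. Let $C$ be a smooth projective curve of genus $g$. A class $\gamma\in\Pic^0(C)$ defines divisors on $J(C)$ and on $C^{(k)}$, both denoted $D_\gamma$. The pullback of $D_\gamma^k$ to $C^k$ is $k!$ times the exterior power
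\[\gamma^{\times k}=\gamma\times\dots\times\gamma\in\CH_0(C^k).\]
Thus $\gamma^{\times k}\ne0$ is equivalent to $D_\gamma^k\neq0$ in $\CH_0(C^{(k)})$, and it implies $D_\gamma^k\ne0$ in $\CH^k(J(C))$.

A line bundle $L$ of degree $d$ gives the class
\[\gamma_L:=(2g-2)L-dK_C\in\Pic^0(C).\]
If $g=4$ and $L_1,L_2$ are the trigonal pencils, then $\gamma_{L_1}=3\gamma_P$, where $\gamma_P=L_1-L_2$ is the Griffiths--Pirola cycle. Our starting point is the following.

\begin{theorem}\label{thm_known}
Let $C$ be a very general curve of genus $4$.
\begin{enumerate}
\item[(i)] \textup{(Verni \cite[Theorem 1.3]{Ver})} One has $D_{\gamma_P}^2\ne0$ in $\CH_0(C^{(2)})$.
\item[(ii)] \textup{(Voisin \cite[Theorem 1.2(ii)]{Voi26})} One has $D_\gamma^2\ne0$ for every non-torsion $\gamma\in\Pic^0(C)$.
\end{enumerate}
\end{theorem}

Voisin proves the analogue of (ii) for very general abelian varieties of dimension at least $4$, and she expects (ii) to hold in every genus $g\ge4$. The earlier papers \cite{Voi18} and \cite{CNP} concern positive-dimensional families of divisors with a vanishing power on a fixed abelian variety.

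\subsection{Main results}
Let $\cZ_k\subset\cM_g$ be the set of curves carrying a non-torsion $\gamma\in\Pic^0(C)$ with $\gamma^{\times k}=0$. By its dimension we mean the largest dimension of an irreducible subvariety whose very general point lies in $\cZ_k$. Our first theorem gives the exact size of the locus where Theorem \ref{thm_known}(ii) fails, in every genus.

\begin{theorem}\label{thm_locus}
For every $g\ge3$ one has $\dim\cZ_2=2g$. More generally, for $2\le k\le g-1$,
\[2g+k-2\le\dim\cZ_k\le 2g+2k-4.\]
\end{theorem}

The proof rests on a result for pointed curves, which is valid up to the top exponent $k=g$.

\begin{theorem}\label{thm_pointed}
Let $n\ge2$ and $1\le k\le g$, and let $Z\subset\cM_{g,n}$ be an irreducible subvariety of codimension at most $g-k$. For very general $(C,p_1,\dots,p_n)\in Z$,
\[p_1^{\times k}\ne0\quad\text{in }\ \CH_0\big((C\smallsetminus\{p_2,\dots,p_n\})^k\big).\]
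Consequently $\gamma^{\times k}\ne0$ for every nonzero divisor $\gamma=\sum a_ip_i$ of degree $0$.
\end{theorem}

For $k=1$ this is the classical fact that double ramification loci have codimension $g$. The bound on the codimension is optimal, as the first part of the next statement shows.

\begin{corollary}\label{cor_sharp}
Let $g\ge3$.
\begin{enumerate}
\item[(i)] For $2\le k\le g-1$, the locus in $\cM_{g,2}$ where $(p-q)^{\times k}=0$ has dimension $2g+k-2$.
\item[(ii)] Let $C$ be very general of genus $g$. Every nonzero divisor $\gamma$ of degree $0$ supported on $n<g$ points satisfies $\gamma^{\times(g-n)}\ne0$. In particular $(p-q)^{\times(g-2)}\ne0$ for all $p\ne q$. On the other hand, $(p-q)^{\times(g-1)}=0$ for some $p\ne q$.
\end{enumerate}
\end{corollary}

Finally, we extend Theorem \ref{thm_known}(i) to linear series with Brill--Noether number zero.

\begin{theorem}\label{thm_BN}
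Let $r,s\ge1$ and let $C$ be a very general curve of genus $g=(r+1)(s+1)$. Let $L$ be any line bundle on $C$ with $h^0(L)=r+1$ and $h^1(L)=s+1$. Then
\[\gamma_L^{\times(g-2)}\ne0\ \text{ if } r\ne s,\qquad \gamma_L^{\times(g-r-1)}\ne0\ \text{ if } r=s.\]
In particular, for every even $g\ge4$ and every pencil $L$ of minimal degree, $D_{\gamma_L}^{g-2}\ne0$.
\end{theorem}

These results suggest that $\dim\cZ_k=2g+k-2$ for all $2\le k\le g-1$, so that the exponent $g-2$ would work for every non-torsion divisor on a very general curve. We do not prove this. For arbitrary divisors and $3\le k\le g-2$, a gap remains in Theorem \ref{thm_locus}. We also do not know whether the exponents in Theorem \ref{thm_BN} are optimal.

Section \ref{sec_inv} sets up the infinitesimal invariants and Section \ref{sec_BN} proves Theorem \ref{thm_BN}. In Section \ref{sec_pointed} we prove Theorem \ref{thm_pointed}. The idea is that a tautological relation of Liu and Pandharipande \cite{LP} forces the curves in $Z$ to break into $k$ pieces, each of which detects one factor of the cycle. In Section \ref{sec_support} we show that, on a large family, a divisor with vanishing $k$-th power can be supported on $k-1$ points, so that Theorem \ref{thm_pointed} applies to it. The use of an Ax--Schanuel theorem in that section follows \cite{Voi26}, where this step is credited to Baldi. Section \ref{sec_examples} gives the lower bounds.

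\section{Infinitesimal invariants of products of divisors}\label{sec_inv}

A \emph{base change} is a dominant generically finite base change, and it may include shrinking the base. We use three standard facts about a family of $0$-cycles. It vanishes on the very general fiber if and only if it vanishes on the geometric generic fiber, and then it vanishes on the total space after a base change. Vanishing is preserved under specialization in flat families, proper or not \cite[Section 20.3]{Ful}. In a smooth projective family, the vanishing locus is a countable union of closed subvarieties.

Let $\cC\to B$ be a family of smooth projective curves over a smooth connected variety, with finitely many disjoint sections. Let $C$ be the fiber at $b\in B$ and $P\subset C$ the set of marked points. We denote by
\[\kappa\colon H^0(2K_C+P)\to\Omega_{B,b}\]
the dual of the Kodaira--Spencer map, and for $\xi\in T_bB$ we write $\xi(w)$ for the value of $\kappa(w)$ on $\xi$. If $\gamma$ is a divisor of degree $0$ supported on $P$, we let $\eta_\gamma\in H^0(K_C+P)$ be a form whose residues are the coefficients of $\gamma$. The map $\omega\mapsto\kappa(\omega\eta_\gamma)$ on $H^0(K_C)$ represents the invariant $\delta\gamma$. The next lemma is a form of Voisin's criterion \cite{Voi94} that allows open curves.

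\begin{lemma}\label{lem_criterion}
Let $\cC_1,\dots,\cC_l$ be families over $B$ with sets of marked points $Q_i\subset P_i$, where $Q_i$ may be empty. Let $\gamma_i$ be a divisor of degree $0$ supported on $P_i$. Suppose that $\gamma_1\times\dots\times\gamma_l=0$ in $\CH_0(\prod(C_i\smallsetminus Q_i))$ on the very general fiber. Then the following holds at a general point $b$. If $\omega_i\in H^0(K_{C_i})$ and $\xi_1,\dots,\xi_l\in T_bB$ satisfy
\[\xi_j\big(\omega_i\cdot H^0(K_{C_i}+Q_i)\big)=0\quad\text{for all }i,j,\]
then $\det\big(\xi_j(\omega_i\eta_{\gamma_i})\big)=0$.
\end{lemma}

\begin{proof}
Let $\cX=\cC_1\times_B\dots\times_B\cC_l$. After a base change, the localization sequence shows that $\gamma_1\times\dots\times\gamma_l$ is rationally equivalent on $\cX$ to a combination of sections $\tau$, each having its $i$-th coordinate in $Q_i$ for some $i$. We may assume the $\xi_j$ independent. We restrict everything to a smooth $l$-dimensional subvariety through $b$ tangent to them, and still call it $B$. Consider
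\[0\to\Omega_{B,b}\otimes\cO_{C_i}\to\Omega_{\cC_i|C_i}\to K_{C_i}\to0.\]
We want to lift $\omega_i$ to a section $\widetilde\omega_i$ of the middle term whose pullback $q^*\widetilde\omega_i\in\Omega_{B,b}$ is zero for each $q\in Q_i$. The obstruction is the map
\[\xi\mapsto\xi\smallsmile\omega_i\in H^1(\cO_{C_i}(-Q_i))=H^0(K_{C_i}+Q_i)^*,\]
which vanishes by hypothesis. The analogous obstruction for $P_i$ is then, up to sign, the image of $(p^*\widetilde\omega_i(\xi))_{p\in P_i}$ under the coboundary $H^0(\cO_{P_i})\to H^1(\cO_{C_i}(-P_i))$. Pairing it with $\eta_{\gamma_i}$ gives
\[\gamma_i^*\widetilde\omega_i=\pm\kappa(\omega_i\eta_{\gamma_i}),\]
where pullback by sections is extended linearly.

Let $X=\cX_b$ and $\Phi=\bigwedge_i\mathrm{pr}_i^*\widetilde\omega_i\in H^0(\Omega^l_{\cX|X})$. The Dolbeault class of a section $\sigma$ restricts to $H^l(\Omega^l_{\cX|X})$, and its product with $\Phi$ is $\sigma^*\Phi\in\Omega^l_{B,b}=H^l(\Omega^{2l}_{\cX|X})$. So $\sigma\mapsto\sigma^*\Phi$ respects rational equivalence. As $\tau^*\Phi=0$ for all the sections $\tau$ above, we obtain $\bigwedge_i\gamma_i^*\widetilde\omega_i=0$.
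\end{proof}

\section{The cycles $D_{\gamma_L}^k$ on a chain of elliptic curves}\label{sec_BN}

\begin{proof}[Proof of Theorem \ref{thm_BN}]
The degree of $L$ is $d=g-1+r-s$. The general curve has finitely many $g^r_d$, and monodromy permutes them transitively \cite{EH87}. It is therefore enough to find one specialization of $(C,L)$ on which the cycle is nonzero.

Let $X$ be a chain of elliptic curves $(E_i,p_i,q_i)$, $1\le i\le g$, with $q_i$ glued to $p_{i+1}$ and with very general differences $t_i=p_i-q_i$. Consider a standard Young tableau on the cells $(x,y)$, $0\le x\le r$, $0\le y\le s$. It determines a refined limit $g^r_d$ on $X$, see \cite{CLPT}. If the entry $i$ lies in the cell $(x,y)$, the line bundle of the $E_i$-aspect is
\[\cO_{E_i}\big(u_ip_i+(d-u_i)q_i\big),\qquad u_i=i-1+x-y.\]
This limit series is isolated, so it smooths to the generic curve by \cite[Theorem 3.4]{EH86}. The aspects of the canonical bundle have the same form, with $u_i=2i-2$ and degree $2g-2$. Hence $\gamma_L$ specializes to the class whose restriction to $E_i$ is $2c_it_i$, where
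\[c_i=(g-1)(x-y)-(r-s)(i-1).\]

Let $I=\{i:c_i\ne0\}$ and $k=|I|$. Suppose that $\gamma_L^{\times k}=0$ on the generic curve. Specializing to $X^k$ and pushing forward by the contractions $X\to E_i$, we find that the exterior product of the $t_i$, $i\in I$, vanishes on $\prod_IE_i$. This contradicts Lemma \ref{lem_criterion}, applied to the constant families $E_i$ with $\xi_j$ moving only the point $p_j$. So $\gamma_L^{\times k}\ne0$, and it remains to choose the tableau.

Fill the rows in order, so that $i-1=(r+1)y+x$. Then $c_i=(r+2)(sx-ry)$. If $r=s$, exactly $r+1$ of these numbers vanish and we are done.

Suppose $r\ne s$. Apart from the cells $(0,0)$ and $(r,s)$, a zero can occur only at a cell $(x,y)$ with $0<x<r$ and $0<y<s$, and at most once in each row. For each such cell, change the order of filling so that $(0,y+1)$ comes just before $(x,y)$. The tableau stays standard, and the changes made for different rows affect disjoint sets of cells. The new coefficient is $-(g-1)(x+1)$ at $(0,y+1)$, and it is $(r+2)s(x'-x)-(r-s)$ at $(x',y)$ for $x'\ge x$. None of these is zero. Only $c_1$ and $c_g$ now vanish, so $k=g-2$.
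\end{proof}

\section{Powers of a point on an affine curve}\label{sec_pointed}

We prove Theorem \ref{thm_pointed} by an induction which involves several curves at once. A \emph{pointed curve} is a triple $X=(C,p,Q)$, where $C$ is smooth, projective and connected, $Q$ is a nonempty ordered finite subset of $C$, $p\notin Q$, and
\[\chi(X):=2g(C)-1+|Q|>0.\]
We put $U(X)=C\smallsetminus Q$. The moduli space $\cM(X):=\cM_{g(C),1+|Q|}$ has dimension $\chi(X)+g(C)-1$.

Let $X_i=(C_i,p_i,Q_i)$, $1\le i\le l$, be families of pointed curves over an irreducible variety $Z$. We say that they have \emph{at least $(d_1,\dots,d_l)$ moduli} if, for every subset $I$, the image of $Z$ in $\prod_{i\in I}\cM(X_i)$ has dimension at least $\sum_{i\in I}d_i$.

\begin{proposition}\label{prop_product}
Let $k_1,\dots,k_l\ge1$ and $d_i=\chi(X_i)+k_i-1$. If the families $X_i$ have at least $(d_1,\dots,d_l)$ moduli, then at the very general point of $Z$
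\[p_1^{\times k_1}\times\dots\times p_l^{\times k_l}\ne0\quad\text{in }\ \CH_0\big(U(X_1)^{k_1}\times\dots\times U(X_l)^{k_l}\big).\]
\end{proposition}

The case $l=1$ is the first assertion of Theorem \ref{thm_pointed}. For the second one, we may assume $a_1\ne0$, and then $\gamma^{\times k}$ restricts to $a_1^kp_1^{\times k}$ on the open set in question. Note that the hypothesis of the proposition forces $g(C_i)\ge k_i$.

\subsection{Cotangent classes}
Let $\psi_x$ denote the cotangent class at a marked point $x$. On a projective variety $Z$ with a fixed ample class, we write $\int_Z\alpha$ for the degree of a cohomology class $\alpha$ with respect to that ample class.

\begin{lemma}\label{lem_positive}
Suppose that $Z$ is projective and that the $X_i$, defined over a dense open set, extend to families of stable curves $f_i\colon Z\to\Mbar(X_i)$.
\begin{enumerate}
\item[(i)] If the $X_i$ have at least $(d_1,\dots,d_l)$ moduli, then $\int_Z\prod\psi_{p_i}^{d_i}>0$.
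\item[(ii)] If $\prod f_i^*\alpha_i\ne0$ for some $\alpha_i\in H^{2d_i}(\Mbar(X_i),\Q)$, then they have at least $(d_1,\dots,d_l)$ moduli.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (ii) holds because $\prod_If_i^*\alpha_i$ is pulled back from the image of $Z$ in $\prod_I\Mbar(X_i)$.

For (i) we use \cite[Theorem 0.4]{Kee}: a cotangent class is nef, and it is big on every subvariety that is not contained in the boundary. By Kodaira's lemma, $\psi_{p_i}$ is on $f_i(Z)$ the sum of an ample class $A_i$ and an effective class. Replacing one factor at a time and using nefness, we get $\int_Z\prod\psi_{p_i}^{d_i}\ge\int_Z\prod f_i^*A_i^{d_i}$.

Represent $A_i$ by a multiple of a Fubini--Study form. At a general point of $Z$ its pullback is $\sqrt{-1}\sum_j\theta_{ij}\wedge\overline\theta_{ij}$, where the $\theta_{ij}$ span the image of the codifferential of $f_i$. For each $I$, the $\theta_{ij}$ with $i\in I$ span a space of dimension at least $\sum_Id_i$. By Rado's theorem on independent transversals \cite{Rad}, we can choose $d_i$ of the $\theta_{ij}$ for each $i$ so that all the chosen vectors are independent. The semipositive form representing $\prod f_i^*A_i^{d_i}$ is therefore not identically zero, and the degree is positive.
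\end{proof}

\begin{lemma}[Liu--Pandharipande]\label{lem_LP}
Let $X=(C,p,Q)$ have genus $g\ge1$ and put $\chi=\chi(X)$. On $\Mbar(X)$, consider the class $\psi_p^{\chi+1}$ if $|Q|\ge2$, and the class $\psi_p^{\chi+1}+\psi_q^{\chi+1}$ if $Q=\{q\}$. It is a linear combination of classes $\iota_*(\psi_u^a\psi_v^b)$ with $a+b=\chi$, where
\[\iota\colon\Mbar_{g',\{p,u\}}\times\Mbar_{g-g',\{v\}\cup Q}\to\Mbar(X)\]
runs over the boundary divisors that separate $p$ from $Q$.
\end{lemma}

\begin{proof}
For $|Q|=1$ this is \cite[Proposition 2]{LP} with $r=1$. For $|Q|\ge2$, add a marked point $p'$. Then \cite[Proposition 1]{LP} with $r=1$ states that
\[\sum_{g'=0}^g\ \sum_{a+b=\chi+1}(-1)^a\iota_*(\psi_u^a\psi_v^b)=0,\]
where now the side of genus $g'$ carries $p,p',u$. Push this relation forward by forgetting $p'$. The terms with $g'=0$ give $\psi_p^{\chi+1}$. In the other terms, $\psi_u^a$ becomes $\psi_u^{a-1}$ by the string equation, or $0$ if $a=0$.
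\end{proof}

\subsection{Proof of Proposition \ref{prop_product}}
We argue by induction on $\sum_i\chi(X_i)(k_i-1)$.

\emph{Step 1: all the $k_i$ equal $1$.} Put $g_i=g(C_i)$. At a general point $b\in Z$, let $N$ be the kernel of
\[\kappa\colon\bigoplus_iH^0(2K_{C_i}+Q_i+p_i)\to\Omega_{Z,b},\]
and let $N_I$ be its intersection with the sum over $i\in I$. The hypothesis says that $\dim N_I\le\sum_I(g_i-1)$. We claim that for general $\omega_i\in H^0(K_{C_i})$,
\begin{equation}\label{eq_transverse}
N\cap\bigoplus_i\omega_i\cdot H^0(K_{C_i}+Q_i+p_i)=0.
\end{equation}
Indeed, fix $I\neq\emptyset$ and $(w_i)\in N_I$ with $w_i\ne0$ for all $i\in I$. If $w_i$ is a multiple of $\omega_i$ for each $i\in I$, then there are only finitely many possibilities for the divisors of these $\omega_i$. Since $\dim\proj(N_I)<\sum_I(g_i-1)$, the tuples obtained in this way are not dense in $\prod_I\proj H^0(K_{C_i})$. This proves the claim.

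Choose $q_i\in Q_i$. By \eqref{eq_transverse}, there are tangent vectors $\xi_j$ that kill every $\omega_i\cdot H^0(K_{C_i}+Q_i)$ and satisfy $\xi_j(\omega_i\eta_{p_i-q_i})=\delta_{ij}$. Lemma \ref{lem_criterion} gives the result, because $p_i-q_i$ restricts to $p_i$ on $U(X_i)$.

\emph{Step 2: degeneration.} Suppose that $k:=k_1\ge2$, and write $\chi=\chi(X_1)$ and $p=p_1$, so that $d_1=(k-2)+(\chi+1)$. After a base change and a compactification, $Z$ is projective and the families extend to stable curves. Let $\beta=\prod_{i\ge2}\psi_{p_i}^{d_i}$. By Lemma \ref{lem_positive}(i) and nefness, the product of $\psi_p^{k-2}\beta$ with the class in Lemma \ref{lem_LP} has positive degree on $Z$. So the preimage of one of the boundary divisors of that lemma has a component $Z'$ with
\begin{equation}\label{eq_boundary}
\int_{Z'}\psi_p^{k-2}\psi_u^a\psi_v^b\,\beta\ne0\quad\text{for some }a+b=\chi.
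\end{equation}
Over $Z'$, the curve $C_1$ is obtained from two stable curves $(C',p,u)$ and $(C'',v,Q_1)$ by gluing $u$ to $v$. These two curves, and the $C_i$ with $i\ge2$, may be singular over all of $Z'$.

Consider the geometric generic point of $Z'$. For $x\in\{p,u,v,p_2,\dots,p_l\}$, take the irreducible component of $C'$, $C''$ or $C_i$ that contains $x$. Let $X_x$ be the pointed curve formed by its normalization, the point $x$, and the set of all its other marked points and branches of nodes. After an alteration of $Z'$, the $X_x$ extend to families of stable curves, and the cotangent classes at their marked points are pulled back from $\Mbar(X_x)$.

If $p$ and $u$ lie on different components, set $\Sigma=\{p,u,v\}$ and $(d_p,d_u,d_v)=(k-2,a,b)$. Otherwise set $\Sigma=\{p,v\}$ and $(d_p,d_v)=(k-2+a,b)$. By \eqref{eq_boundary} and Lemma \ref{lem_positive}(ii), the families $X_x$ for $x\in\Sigma$, together with $X_{p_2},\dots,X_{p_l}$, have at least $((d_x)_{x\in\Sigma},d_2,\dots,d_l)$ moduli.

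The number $\chi$ is additive over the components of a stable curve and positive on each of them. Hence $\chi(X_{p_i})\le\chi(X_i)$ and $\sum_\Sigma\chi(X_x)\le\chi$, which gives
\[\sum_{x\in\Sigma}\big(d_x-\chi(X_x)+1\big)\ge(k-2+\chi)-\chi+2=k.\]
We can thus choose a subset $\Sigma'\subset\Sigma$ and integers $1\le k_x\le d_x-\chi(X_x)+1$, for $x\in\Sigma'$, with sum $k$. Since $\chi(X_x)<\chi$ for $x\in\Sigma$, we have $\sum_{\Sigma'}\chi(X_x)(k_x-1)<\chi(k-1)$. The induction hypothesis applies and gives
\begin{equation}\label{eq_smaller}
\prod_{x\in\Sigma'}x^{\times k_x}\times\prod_{i\ge2}p_i^{\times k_i}\ne0\quad\text{in }\ \CH_0\Big(\prod_{x\in\Sigma'}U(X_x)^{k_x}\times\prod_{i\ge2}U(X_{p_i})^{k_i}\Big).
\end{equation}

\emph{Step 3: comparison of the cycles.} If $\prod p_i^{\times k_i}$ vanished at the very general point of $Z$, it would vanish by specialization in $\CH_0(\prod(C_i\smallsetminus Q_i)^{k_i})$ at the geometric generic point of $Z'$. For $x\in\Sigma$ and any algebraic scheme $Y$, we construct a homomorphism
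\[\CH_0\big((C_1\smallsetminus Q_1)\times Y\big)\to\CH_0\big(U(X_x)\times Y\big)\quad\text{with}\quad p\times y\mapsto\pm\,x\times y.\]
For $x=p$, restrict to the open subset $U(X_p)$. For $x=v$, push forward by the proper map $C_1\smallsetminus Q_1\to C''\smallsetminus Q_1$ that contracts $C'$, and then restrict. For $x=u$, first restrict to $(C'\smallsetminus u)\times Y$. The endomorphism $z\times y\mapsto(z-u)\times y$ of $\CH_0(C'\times Y)$ kills the cycles supported on $u\times Y$, so it factors through $\CH_0((C'\smallsetminus u)\times Y)$. Apply it, and then restrict to $U(X_u)$, which does not contain $p$.

We apply these maps to the $k$ factors $C_1\smallsetminus Q_1$ in turn, using the map for $x$ exactly $k_x$ times. On the remaining factors we restrict to $U(X_{p_i})$. This sends $\prod p_i^{\times k_i}$ to the cycle \eqref{eq_smaller} up to sign, a contradiction. \qed

\section{Recovering the support of $\gamma$ from $\delta\gamma$}\label{sec_support}

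We now prove the upper bound in Theorem \ref{thm_locus}. Let $k\ge2$. Let $\cC\to B$ be a family of genus $g$ curves as in Section \ref{sec_inv}, such that $B\to\cM_g$ is unramified and $\dim B\ge2g+2k-3$. Writing $\dim B=3g-3-c$, this inequality reads
\begin{equation}\label{eq_range}
g\ge c+2k.
\end{equation}
Let $\gamma$ be a divisor of degree $0$ supported on the marked sections $P$, with $\gamma^{\times k}=0$ on every fiber.

\begin{proposition}\label{prop_support}
After a base change, $\gamma$ is $\Q$-linearly equivalent on every fiber to a fixed rational combination of at most $k-1$ disjoint sections.
\end{proposition}

We set $V=H^0(K_C)$ and $V_2=H^0(2K_C)$. The map $\kappa\colon V_2\to\Omega_{B,b}$ is onto, and its kernel $N$ has dimension $c$. We will use Hopf's lemma: if $S$ and $W$ are nonzero spaces of sections of line bundles on $C$, their products span a space of dimension at least $\dim S+\dim W-1$.

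\subsection{Schiffer variations}
As in \cite{Gri} and \cite{GG}, we test the invariant on Schiffer variations. Single Schiffer variations need not be tangent to $B$, so we use linear combinations of them.

\begin{lemma}\label{lem_zeta}
For general $b\in B$, there are a subspace $W\subset V$ of dimension $g-k+1$ and a rational $1$-form $\zeta$ on $C$, with at most $k-1$ distinct poles, such that
\[\omega\zeta\in V_2\quad\text{and}\quad\kappa(\omega\zeta)=\kappa(\omega\eta_\gamma)\qquad\text{for all }\omega\in W.\]
\end{lemma}

\begin{proof}
Consider the following space of sections of $K_C\oplus K_C^{\otimes2}$:
\[\cU=\{(\omega,w)\in V\oplus V_2:\ \kappa(w)=\kappa(\omega\eta_\gamma)\}.\]
Put $m=c+k$. By \eqref{eq_range}, $\dim\cU=g+c\ge2m$.

We first show that $m$ general points $x_1,\dots,x_m$ impose fewer than $2m$ conditions on $\cU$. The linear combinations of the evaluations at the $x_i$ that vanish on $N$ form a space of dimension $k$. Let $\xi_1,\dots,\xi_k$ be a basis. These functionals on $V_2/N$ are tangent vectors to $B$. If the points imposed $2m$ conditions, we could find $(\omega_i,w_i)\in\cU$ such that $\omega_i$ vanishes at all of them and $\xi_j(w_i)=\delta_{ij}$. Then $\xi_j(\omega_iV)=0$ and $\xi_j(\omega_i\eta_\gamma)=\delta_{ij}$, contradicting Lemma \ref{lem_criterion}.

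Let $r\le m-1$ be the largest integer such that $r$ general points impose $2r$ conditions. The space $\cU(x_1,\dots,x_r)$ of sections vanishing at these points has dimension $\dim\cU-2r\ge2$, and a further general point imposes exactly one condition on it. So it spans a line $\ell(x_1,\dots,x_r)$ in the two-dimensional $\C(C)$-vector space of rational sections. Since $\cU(x_1,\dots,x_{r+1})\ne0$, we have $\ell(x_1,\dots,x_r)=\ell(x_2,\dots,x_{r+1})$. Repeating this $r$ times shows that the line $\ell$ does not depend on the general points.

The space $\cU\cap\ell$ contains $\cU(x_1,\dots,x_r)\ne0$, and each of the $r$ general points imposes exactly one condition on it. Hence
\[\dim(\cU\cap\ell)=\dim\cU-r\ge g-k+1>\dim N.\]
In particular $\ell$ is not the line $\omega=0$, so it is the graph of multiplication by a rational $1$-form $\zeta$. We take $W$ inside the projection of $\cU\cap\ell$ to $V$.

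Every form in $W$ vanishes at the poles of $\zeta$. If there were $k$ distinct poles, they would move in a pencil by Riemann--Roch. But curves of gonality at most $k$ depend on at most $2g+2k-5<\dim B$ moduli.
\end{proof}

\subsection{The rank of the Gauss--Manin derivative}
The pairs formed by $W$ and the multiplication map $\zeta\colon W\to V_2$ are parametrized by a scheme of finite type over $B$. After a base change, we may therefore assume that $W$, $\zeta$ and $\eta_\gamma$ vary algebraically. Enlarging $P$, we may also assume that the poles of $\zeta$ form a set of sections $E\subset P$, with $|E|\le k-1$. Then
\[F:=[\eta_\gamma-\zeta]\in H^1(C\smallsetminus P,\C)\]
is an algebraic section of the de Rham bundle. At the points of $P\smallsetminus E$, its residues are the coefficients of $\gamma$.

We use the flat perfect pairing between $H^1(C\smallsetminus P)$ and $H^1(C,P)\supset V$. The orthogonal of $V$ is $H^0(K_C+P)$. Let $\omega$ be a local family of holomorphic forms, and let $\alpha$ be a local family of rational forms with poles in $P$, such that $\alpha\omega\in H^0(2K_C+P)$ on every fiber. With a suitable normalization of the pairing,
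\begin{equation}\label{eq_GM}
\langle\nabla_\xi\alpha,\omega\rangle=-\langle\alpha,\nabla_\xi\omega\rangle=\xi(\alpha\omega).
\end{equation}
To see this, let $\beta$ be a closed form on $C\smallsetminus P$ that is meromorphic near $P$. Up to a constant, $\langle\beta,\omega\rangle$ equals $\int_C\beta^{0,1}\wedge\omega\pm2\pi i\sum_{p\in P}\res_p(\beta\int_p\omega)$. Thus $\langle\alpha,\omega\rangle=0$, which gives the first equality. Now choose a differentiable trivialization of the family that is holomorphic near $P$, and let $\mu$ be the Beltrami differential of $\xi$. The derivative $\beta$ of $\alpha$ has $(0,1)$-part $\mu\alpha$, and its poles are no worse than those of the family $\alpha$. So the residue terms vanish, and what remains is $\int_C\mu\alpha\omega$.

\begin{lemma}\label{lem_rank}
The map $\Psi:=\nabla F\colon T_bB\to H^1(C\smallsetminus P,\C)$ has rank at most $k-1$.
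\end{lemma}

\begin{proof}
By \eqref{eq_GM} and Lemma \ref{lem_zeta}, $\langle\Psi,\omega\rangle=0$ for every local section $\omega$ of $W$. So $T_0:=\Psi^{-1}H^0(K_C+P)$ has codimension at most $k-1$ in $T_bB$. It suffices to show that $S:=\Psi(T_0)$ is zero.

The residues of $F$ outside $E$ are constant, so $S\subset H^0(K_C+E)$. As $W$ vanishes on $E$, it follows that $S\cdot W\subset V_2$. Differentiating $\langle\Psi,\omega\rangle=0$ and using $\nabla\Psi=0$ gives
\[\langle\Psi(\xi),\nabla_{\xi'}\omega\rangle=\langle\Psi(\xi'),\nabla_\xi\omega\rangle.\]
Take $\xi\in\Ker\Psi$ and $\xi'\in T_0$. By \eqref{eq_GM}, we find that $\Ker\Psi$ annihilates $S\cdot W$. The codimension of $\Ker\Psi$ in $V_2^*$ is at most $c+k-1+\dim S$. If $S\ne0$, Hopf's lemma gives
\[\dim S+g-k\le c+k-1+\dim S,\]
which contradicts \eqref{eq_range}.
\end{proof}

\subsection{Monodromy along the level sets of $F$}
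The first lemma below adapts the dimension bound of Ciliberto, van der Geer and Teixidor i Bigas \cite{CGT} for Jacobians with extra endomorphisms.

\begin{lemma}\label{lem_monodromy}
Consider a family of genus $g$ curves over a smooth connected variety $Y$, with at least $2g-1$ moduli. The identity component $G$ of the algebraic monodromy group acts irreducibly on $H^1(C,\C)$, and it is semisimple.
\end{lemma}

\begin{proof}
After a finite \'etale cover, the algebraic monodromy group is $G$. Suppose that it acts reducibly. By \cite[Proposition 1.13]{Del}, there is then a proper nonzero local subsystem $\mathbb U$ which is a complex subvariation of Hodge structure. Let $a=h^{1,0}(\mathbb U)$ and $a'=h^{0,1}(\mathbb U)$. Replacing $\mathbb U$ by its conjugate if necessary, we have $a\ge a'$, so that $a\ge1$ and $a'<g$. The space $V\cap\mathbb U^\perp$ has dimension $g-a'$. By \eqref{eq_GM}, its product with $V\cap\mathbb U$ is killed by all tangent vectors to $Y$. By Hopf's lemma this product has dimension at least $g-1$, so the family has at most $2g-2$ moduli, a contradiction. Finally, an irreducible connected subgroup of the symplectic group is reductive with finite center.
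\end{proof}

The second lemma is a special case of the Ax--Schanuel theorem of Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite{BCFN}. We give their argument in the form we need.

\begin{lemma}\label{lem_AS}
Let $\mathcal A\to Y$ be an algebraic bundle of affine spaces with fiber $A$ over a smooth connected variety, with an algebraic integrable connection. Suppose that the derived Lie algebra of the algebraic monodromy group contains all translations. Let $F$ be an algebraic section which is flat along a Zariski dense, connected, locally closed complex submanifold $\Lambda$. Then $\nabla F$ has rank $\dim A$ at some point.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the affine group of $A$, and let $\mathcal P\to Y$ be the principal $\Gamma$-bundle of affine isomorphisms $u\colon A\to\mathcal A_y$. In a local flat trivialization, $u$ is a function with values in $\Gamma$, and the algebraic connection form is $\vartheta=u^{-1}du$. Shrink $\Lambda$, lift it horizontally to $\widetilde\Lambda\subset\mathcal P$, and let $\Xi$ be the Zariski closure of $\widetilde\Lambda$. Let $\Xi^\circ$ be a smooth dense open subset on which $\vartheta_{|\Xi}$ has constant rank.

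Locally, $u$ maps $\Xi^\circ$ submersively onto a connected submanifold $M\subset\Gamma$. The image of $\vartheta_{|\Xi}$ at a point is $u^{-1}T_uM$, which depends only on $u$. This subspace of $\mathrm{Lie}\,\Gamma$ varies algebraically and is locally constant along $\widetilde\Lambda$. So it is a fixed subspace $\mathfrak h$. Then $M$ is an integral manifold of the left-invariant distribution defined by $\mathfrak h$, and hence $\mathfrak h$ is a Lie subalgebra.

Let $H\subset\Gamma$ be the smallest algebraic subgroup whose Lie algebra contains $\mathfrak h$. Each $M$ lies in a coset of $H$. The image of $\Xi^\circ$ in $\mathcal P/H$ is therefore horizontal, and it dominates $Y$. Over a dense open set, its closure is a finite \'etale cover with flat sheets. So a finite index subgroup of the monodromy group lies in a conjugate of $H$. By Chevalley's theorem \cite[Corollary II.7.9]{Bor}, $[\mathrm{Lie}\,H,\mathrm{Lie}\,H]=[\mathfrak h,\mathfrak h]$. It follows that $\mathfrak h$ contains the translations.

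The algebraic map $(y,u)\mapsto u^{-1}F(y)$ takes a constant value $a$ on $\widetilde\Lambda$, hence on $\Xi$. In a flat trivialization, the image of $F$ thus contains $M\cdot a$, which is open in $A$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_support}]
Shrink $B$ so that $\Psi$ has constant rank, and let $b\in B$. By Lemma \ref{lem_rank}, $F$ is flat along a germ of submanifold $\Lambda$ through $b$ of codimension at most $k-1$. Its Zariski closure $Y$ has dimension at least $2g+k-2\geq 2g$, so Lemma \ref{lem_monodromy} applies to its smooth locus. Let $Y'$ be a finite \'etale cover of this smooth locus on which the algebraic monodromy group of $H^1(C\smallsetminus P)$ is connected.

The residues of $F$ are algebraic functions which are constant on $\Lambda$. So they form a constant vector $\rho\in\C^P$ on $Y$. The classes with residues $\rho$ form an affine space $A$ under $H^1(C,\C)$. Let $\widehat G$ be its algebraic monodromy group over $Y'$. By irreducibility, the group of translations in $\widehat G$ is either $0$ or $H^1(C,\C)$. In the second case, the derived Lie algebra of $\widehat G$ contains $\mathrm{Lie}\,G\cdot H^1(C,\C)=H^1(C,\C)$. Lemma \ref{lem_AS} then shows that $\Psi$ has rank at least $2g$, which is false. So $\widehat G\simeq G$ is semisimple, and it has a fixed point in $A$.

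Let $R\subset\Q^P$ be the space of residues of the monodromy invariant classes in $H^1(C\smallsetminus P,\Q(1))$. We have shown that $\rho\in R\otimes\C$. Since $\rho$ agrees with $\gamma$ outside $E$, and this is a rational linear condition, some $\rho'\in R$ also agrees with $\gamma$ outside $E$.

By the theorem of the fixed part \cite{SZ}, the invariant classes form a mixed Hodge substructure. The residue map is injective on it, because $H^1(C)$ has no invariants. So it is of type $(0,0)$. On each fiber over $Y'$, the divisor $\rho'$ is thus the residue of a logarithmic form with periods in $2\pi i\Q$. By Abel's theorem, $\rho'$ is torsion over $Y'$, hence over $Y$, and in particular at $b$.

We have proved that $B$ is covered by the countably many closed subsets on which $m\rho'$ is principal, where $m\geq1$ and $\rho'\in\Q^P$ agrees with $\gamma$ outside $E$. One of these subsets equals $B$. For the corresponding $\rho'$, the divisor $\gamma$ is $\Q$-linearly equivalent to $\gamma-\rho'$, which is supported on $E$.
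\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm_locus}]
Suppose that the very general point of a subvariety $Z\subset\cM_g$ of dimension at least $2g+2k-3$ lies in $\cZ_k$. The locus $\gamma^{\times k}=0$ in the relative Jacobian is a countable union of closed subvarieties. One of them dominates $Z$ and contains a non-torsion point. Choose a multisection through a very general point of this subvariety. After a base change, we obtain $\cC\to B$ and $\gamma$ as at the beginning of this section, with $\gamma$ non-torsion.

By Proposition \ref{prop_support}, a multiple of $\gamma$ is linearly equivalent to a nonzero divisor supported on $n$ disjoint sections, with $2\le n\le k-1$. The image of $B$ in $\cM_{g,n}$ has codimension $c+n$, which is less than $g-k$ by \eqref{eq_range}. Theorem \ref{thm_pointed} gives $\gamma^{\times k}\ne0$ on the very general fiber, a contradiction.
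\end{proof}

\section{Divisors with vanishing powers}\label{sec_examples}

The examples come from Weierstrass points. The use of power sums below is borrowed from \cite{Voi18}.

\begin{lemma}\label{lem_example}
Let $g\ge1$ and suppose that $h^0(C,(k+1)q)\ge2$. Then there is a point $p\ne q$ such that $D_{p-q}^k=0$ in $\CH^k(J(C))$. In particular $(p-q)^{\times k}=0$.
\end{lemma}

\begin{proof}
There is a rational function with polar divisor $dq$, where $2\le d\le k+1$. By Riemann--Hurwitz, it is ramified at some point $p\ne q$. So $dq\sim2p+z_1+\dots+z_{d-2}$ for some points $z_i$. For each $j\ge1$, the map $z\mapsto D_{z-q}^j$ is induced by the $j$-th power of a Poincar\'e divisor on $C\times J(C)$, so it respects rational equivalence. Therefore
\[2D_{p-q}^j+\sum_iD_{z_i-q}^j=0\quad\text{for all }j\ge1.\]
Equivalently, $\prod_i(1+D_{z_i-q})=(1+D_{p-q})^{-2}$. In degree $d-1$ the left side is zero, and the right side is $\pm d\,D_{p-q}^{d-1}$.
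\end{proof}

\begin{proof}[End of the proofs of Theorem \ref{thm_locus} and Corollary \ref{cor_sharp}]
Let $2\le k\le g-1$. The hypothesis of Lemma \ref{lem_example} says that the evaluation map from $H^0(K_C)$ to $H^0(K_{C|(k+1)q})$ is not onto. This defines a determinantal locus of codimension at most $g-k$ in $\cM_{g,1}$. It is nonempty, since it contains the hyperelliptic curves marked at a Weierstrass point. So it has dimension at least $2g+k-2$. It is finite over $\cM_g$, because $k+1\le g$ forces $q$ to be a Weierstrass point.

By Lemma \ref{lem_example}, the locus $(p-q)^{\times k}=0$ in $\cM_{g,2}$ therefore has a component $Z$ whose image in $\cM_g$ has dimension at least $2g+k-2$. By Theorem \ref{thm_pointed}, no component of this locus has dimension $2g+k-1$ or more. This proves Corollary \ref{cor_sharp}(i).

The codimension of $Z$ is at most $g-1$. Theorem \ref{thm_pointed} with exponent $1$ shows that $p-q$ is non-torsion at its very general point. This gives the lower bound in Theorem \ref{thm_locus}.

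For $k=g-1$, the variety $Z$ dominates $\cM_g$, which is the last assertion of Corollary \ref{cor_sharp}(ii). Finally, let $n<g$ and fix integers $a_1,\dots,a_n$ with sum $0$, not all zero. By Theorem \ref{thm_pointed}, every component of the locus $(\sum a_ip_i)^{\times(g-n)}=0$ in $\cM_{g,n}$ has codimension greater than $n$, so it does not dominate $\cM_g$. There are countably many such components as the $a_i$ vary, and the rest of Corollary \ref{cor_sharp}(ii) follows.
\end{proof}

\end{document}
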